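# A short proof of the Markov chain comparison theorem for inhomogeneous random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zou showed that the mixed Chebyshev moments of two inhomogeneous random matrices agree asymptotically when the Markov chains defined by their variance profiles are close. We give a short, self-contained proof with an explicit error bound. One argument covers real and complex, Gaussian and non-Gaussian, deformed and undeformed matrices. It uses no surfaces and no enumeration of trivalent diagrams. We also show by example that the original statement needs two provisos, both of which hold where the theorem is applied.

## 1. Introduction

### The theorem

Let $W$ be an $N\times N$ real symmetric or complex Hermitian matrix whose entries $W_{xy}$, $x\le y$, are independent and symmetrically distributed. Their second moments are those of the GOE or the GUE. That is, for $x\ne y$:

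- in the real case, $\mathbb EW_{xx}^2=2$ and $\mathbb EW_{xy}^2=1$;
- in the complex case, $\mathbb EW_{xx}^2=\mathbb E|W_{xy}|^2=1$ and $\mathbb EW_{xy}^2=0$.

For some $\theta\ge1$, which may depend on $N$, all entries satisfy
$$\mathbb E|W_{xy}|^{2d}\le\theta^{d-1}(2d-1)!!\qquad(d\ge2).$$

Let $P,\tilde P$ be symmetric stochastic matrices, and let $A$ be a deterministic self-adjoint matrix of rank at most $r$. Put
$$X_{xy}=\sqrt{P(x,y)}\,W_{xy}+A(x,y),$$
and define $\tilde X$ in the same way from $\tilde P$.

Write $\|M\|_{\max}$ for the largest absolute entry of $M$ and $\|M\|_{\rm row}$ for its largest absolute row sum. Let
$$b_n\ge\max_{x,y}\sum_{w=1}^nP^w(x,y)\vee\tilde P^w(x,y),\qquad 
\mathcal E_n=\sum_{w=1}^n\|P^w-\tilde P^w\|_{\rm row},\qquad 
\Delta_n=\sum_{w=1}^n\|P^w-\tilde P^w\|_{\max}.$$
Summing over $y$ shows that $Nb_n\ge n$. For polynomials $F_1,\dots,F_s$, set
$$\mathcal D(F_1,\dots,F_s)=\mathbb E\prod_{i=1}^s\operatorname{Tr}F_i(X)-\mathbb E\prod_{i=1}^s\operatorname{Tr}F_i(\tilde X).$$

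Let $u_m(z)=U_m(z/2)$ be the Chebyshev polynomials of the second kind, so that $u_0=1$, $u_1=z$ and $u_m=zu_{m-1}-u_{m-2}$. Fix $s,k_1,\dots,k_s,r$ and $C$. Given positive integers $n_{ij}$, put
$$F_i=\prod_{j=1}^{k_i}u_{n_{ij}},\qquad n=\sum_{i,j}n_{ij},\qquad k=\sum_ik_i.$$

The Markov chain comparison theorem [LZ2, Theorem 1.3] assumes that, as $N\to\infty$:

**(H1)** $\mathcal E_n/n\to0$, $\ \Delta_n/b_n\to0$, $\ n^2b_n\le C$ and $\|A\|\le1+C/n$;

**(H2)** $W$ is Gaussian, or $\theta n^2\|P\|_{\max}\to0$.

Its conclusion is
$$\mathcal D(F_1,\dots,F_s)=o\big((Nb_n)^k\big).\tag{1}$$

Read literally, this statement needs two provisos. Let $\alpha_i$ be the coefficient of $u_0$ when $F_i$ is expanded in the basis $(u_m)$.

**(a)** $W$ is Gaussian, or $\theta\|P\|_{\max}=O(b_n)$ and $\theta\|P-\tilde P\|_{\max}=o(b_n)$.

**(b)** $s=1$, or $N\alpha_i=O\big((Nb_n)^{k_i}\big)$ for every $i$.

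Section 6 shows that (1) is false if either proviso is dropped.

**Theorem 1.** *Assume (H1), (H2) and (a). Then*
$$\mathcal D(F_1-\alpha_1,\dots,F_s-\alpha_s)=o\big(n^{k-s}(Nb_n)^s\big).\tag{2}$$
*If (b) also holds, then (1) holds.*

Proviso (a) follows from (H1) whenever $\theta$ is bounded, since $\|P\|_{\max}\le b_n$ and $\|P-\tilde P\|_{\max}\le\Delta_n$. For arbitrary $\theta$, it is automatic at the edge scale $n^2b_n\asymp1$ once (H2) is read as a condition on both profiles.

The condition in (b) is automatic when $k_i=1$. At the edge scale it is also automatic when $k_i\ge3$ (see Section 5). The applications in [LZ2] are at the edge scale, with $k_i\in\{4,8,10\}$.

We deduce Theorem 1 from a non-asymptotic estimate. Put $t_1=u_1$, $t_2=u_2$ and $t_m=u_m-u_{m-2}$ for $m\ge3$.

**Theorem 2.** *Given $s,r,C$, there are $\varepsilon\in(0,1)$ and $K$ with the following property. Let $n\ge1$, $b\ge b_n$, $\eta>0$ and $\rho=\min(b,\varepsilon/n^2)$. Suppose that*
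$$n^2b\le C,\qquad\|A\|\le1+C/n,\qquad\mathcal E_n\le\eta n,\qquad\Delta_n\le\eta b.$$
*Unless $W$ is Gaussian, suppose also that*
$$\theta\|P\|_{\max}\le\rho,\qquad\theta\|\tilde P\|_{\max}\le\rho,\qquad\theta\|P-\tilde P\|_{\max}\le\eta\rho.$$
*Then*
$$\sum_{\substack{m_1,\dots,m_s\ge1\\ m_1+\dots+m_s\le n}}\big|\mathcal D(t_{m_1},\dots,t_{m_s})\big|\le K\eta\,(Nb)^s.\tag{3}$$

### The known proof and what is new

The Chebyshev method at the spectral edge is due to Feldheim and Sodin [FS, So]. The only proof of the comparison theorem that I know is in [LZ2, §§2–3]. It imports four ingredients:

1. A ribbon graph expansion for Gaussian matrices, obtained by contracting and resumming Catalan trees [GLZ, §2], [LZ1, Theorem 2.6].
2. Reductions to connected diagrams and then to trivalent ones [LZ1, Lemmas 2.8 and 4.2].
3. The enumeration of trivalent diagrams by an automaton [FS, Proposition II.2.3], extended to surfaces with boundary [GLZ, Proposition 3.7].
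4. A separate argument for non-Gaussian entries [LZ1, §5], whose adaptation is outlined in [LZ2, §3.2].

The proof below uses none of these. Two observations replace them.

- Inclusion–exclusion in the moment–cumulant formula gives an exact Chebyshev expansion for every entry distribution (Lemma 3). The deformation is the first cumulant, and non-Gaussianity only adds one more type of edge.
- All diagrams with $L$ steps can be counted at once, whatever their degrees or connectivity, by a crude norm bound for an $L\times L$ GOE matrix (Lemma 4).

The only outside facts needed are the moment–cumulant formula and the standard net bound for an operator norm. The rate (3), the sharper scale in (2) and the counterexamples are also new.

Several ideas are borrowed. Suppressing vertices of degree two is standard [Ok, FS]. The spanning forest and the edge-by-edge replacement in Section 4 follow [LZ2]. Inclusion–exclusion with matching polynomials is classical [Go]. Reading map counts from Gaussian moments goes back to [HZ], and comparison with a small GOE matrix is in the spirit of [BvH].

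## 2. An exact expansion

Given $\mathbf m=(m_1,\dots,m_s)$, take $s$ disjoint directed cycles of lengths $m_1,\dots,m_s$. Call their edges *steps* and their vertices *corners*. Each cycle has one *marked* corner.

A *diagram* $\Gamma$ on $\mathbf m$ consists of:

- a partition of the steps into blocks, each of size one or of even size;
- for each block, a way of gluing its steps into one edge, that is, a choice of their directions relative to the first step.

In the complex case, a block of size two must be glued in opposite directions.

Gluing produces a multigraph, possibly with loops. Its edges are the blocks, and its vertices are the classes of corners identified by the gluing. An edge is *single* if it has size 1, *double* if it has size 2, and *heavy* if it has size $2d_e\ge4$. Each corner holds two step ends, so:

$(*)$ The number of corners in a vertex is half the total size of its incident edges, with loops counted twice.

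Write $\prod_j\operatorname{Tr}X^{m_j}$ as a sum over labellings of the corners by $[N]=\{1,\dots,N\}$, with one entry of $X$ for each step. The moment–cumulant formula says that the expectation of a product is the sum, over partitions of its factors, of the product of the joint cumulants of the blocks. Here the cumulants are as follows.

- The first cumulant of $X_{xy}$ is $A(x,y)$.
- The second cumulant of $X_{xy},X_{x'y'}$ is $P(x,y)(\delta_{xy'}\delta_{yx'}+\delta_{xx'}\delta_{yy'})$. The last term is absent in the complex case.
- By independence and symmetry, a higher cumulant vanishes unless its order is even and all its arguments lie in one set $\{X_{xy},X_{yx}\}$.

Therefore
$$\mathbb E\prod_j\operatorname{Tr}X^{m_j}=\sum_{\Gamma\text{ on }\mathbf m}\operatorname{val}(\Gamma),\qquad
\operatorname{val}(\Gamma)=\sum_{x}\ \prod_{e\text{ single}}A(x_e)\prod_{e\text{ double}}P(x_e)\prod_{e\text{ heavy}}\kappa_e(x_e)P(x_e)^{d_e}.\tag{4}$$
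Here $x$ runs over all labellings of the vertices by $[N]$, and $x_e$ is the ordered pair of labels along the first step of $e$. The factor $\kappa_e(x_e)$ is the joint cumulant of the entries of $W$ read by the steps of $e$. When the two labels coincide, all $2^{2d_e-1}$ gluings of the block fit the labels, and we divide the cumulant by this number.

The factor $\kappa_e$ does not depend on $P$, and it vanishes if $W$ is Gaussian. In general,
$$|\kappa_e|\le16^{d_e}(2d_e)!\,\theta^{d_e-1}.\tag{5}$$
To see this, let $\phi(z,z')=\mathbb E\exp(zW_{xy}+z'\overline{W_{xy}})$. For $|z|,|z'|\le1/(4\sqrt\theta)$,
$$|\phi-1|\le\sum_{d\ge1}\frac{2\theta^{d-1}(2d-1)!!}{(4\theta)^d(2d)!}=\frac2\theta\big(\exp(1/8)-1\big)\le\frac1{2\theta}.$$
So $|\log\phi|\le1/\theta$ there, and Cauchy's estimate gives (5).

A *leaf* is a corner whose two steps form a block of size two, glued in opposite directions. Equivalently, it is a vertex of degree one on a double edge.

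**Lemma 3.** $\displaystyle\ \mathbb E\prod_j\operatorname{Tr}t_{m_j}(X)=\sum_{\Gamma\text{ on }\mathbf m,\ \Gamma\text{ leafless}}\operatorname{val}(\Gamma).$

*Proof.* Consider the diagrams in which a given set of corners are leaves. Since $\sum_yP(x,y)=1$, summing over the labels of these corners erases the steps next to them. What remains is an arbitrary diagram on the shortened cycles. A cycle that is erased entirely contributes $N=\operatorname{Tr}X^0$.

By inclusion–exclusion and (4), the sum over leafless diagrams is therefore $\mathbb E\prod_j\operatorname{Tr}p_{m_j}(X)$, where
$$p_m(z)=\sum_S(-1)^{|S|}z^{\,m-\#\{\text{steps next to }S\}}.$$
Here $S$ runs over the sets of corners of an $m$-cycle that can be leaves simultaneously. Thus $p_1=z=t_1$ and $p_2=z^2-2+1=t_2$.

For $m\ge3$, the condition is that no two corners of $S$ are adjacent. So $p_m$ counts the tilings of a cycle of $m$ steps by monomers of weight $z$ and dominoes of weight $-1$. For a row of $m$ steps this count is $u_m$, by the recurrence. Splitting according to whether $S$ contains the marked corner gives $p_m=u_m-u_{m-2}=t_m$. ∎

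## 3. Counting diagrams

Call a vertex *free* if no single edge meets it. For a diagram with $L$ steps, $a$ single edges and $v$ free vertices, put
$$g=\frac{L-a}2-v,\qquad q=\sum_{e\text{ heavy}}(d_e-1),\qquad\omega=\prod_{e\text{ heavy}}(2d_e)!\,.$$

**Lemma 4.** *If $m_1+\dots+m_s=L$, then*
$$\sum_{\Gamma\text{ on }\mathbf m}\omega(\Gamma)\,L^{-g(\Gamma)-q(\Gamma)}\le L^s\,81^L.$$

*Proof.* It suffices to treat the real case, which has more diagrams.

Let $G$ be an $L\times L$ GOE matrix, and apply (4) to $Y=G/\sqrt L+\operatorname{diag}(1,0,\dots,0)$. Heavy edges contribute zero. Each double edge contributes $1/L$, each free vertex has $L$ labels, and every other vertex must have label 1. Hence
$$\sum_{\Gamma'\text{ without heavy edges}}L^{-g(\Gamma')}=\mathbb E\prod_j\operatorname{Tr}Y^{m_j}\le L^s\,\mathbb E\|Y\|^L.$$

The unit sphere of $\mathbb R^L$ has a $\frac14$-net of at most $9^L$ points, and $\|G\|\le2\max|\langle\xi,G\xi\rangle|$ over the points $\xi$ of this net [Ve, Lemmas 5.2 and 5.4]. Each $\langle\xi,G\xi\rangle$ is $N(0,2)$, so its $L$-th absolute moment is at most $(2L)^{L/2}$. Thus $\mathbb E\|G/\sqrt L\|^L\le(18\sqrt2)^L$. Minkowski's inequality gives $\mathbb E\|Y\|^L\le27^L$.

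Now let $\Gamma$ be any diagram. There are $\omega(\Gamma)$ ways to list the steps of each heavy block in an order $\sigma_1,\dots,\sigma_{2d}$. Given these orders, cut each heavy block into the pairs $\{\sigma_1,\sigma_2\},\{\sigma_3,\sigma_4\},\dots$, keeping the relative directions within each pair. This gives a diagram $\Gamma'$ without heavy edges. Every free vertex of $\Gamma$ is a union of free vertices of $\Gamma'$, so $g(\Gamma')\le g(\Gamma)$.

To recover $\Gamma$ and the orders from $\Gamma'$, it suffices to know the $q$ links $\sigma_{2i}\to\sigma_{2i+1}$ that were cut, each with the relative direction of its two steps. There are at most $\binom Lq(2L)^q$ possibilities. The sum in the lemma is therefore at most
$$\sum_{\Gamma'}L^{-g(\Gamma')}\sum_q\binom Lq2^q\le L^s\,27^L\,3^L.\qquad∎$$

## 4. Proof of Theorem 2

If $W$ is Gaussian, discard all diagrams with heavy edges, since their values are zero.

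### Step 1. Skeletons

Call a vertex *removable* if it contains no marked corner and has degree two, with both edges single or both double. A *skeleton* is a leafless diagram with no removable vertex.

The two edges at a removable vertex are distinct, because every component contains a marked corner. Each corner of that vertex joins a step of one edge to a step of the other. So the two edges can be merged into one edge of the same type.

It follows that every leafless diagram arises from a skeleton $\Gamma$ by subdividing each single or double edge $e$ into $w_e\ge1$ edges. Its value $\operatorname{val}(\Gamma,w)$ is given by (4) for $\Gamma$, with $A^{w_e}$ or $P^{w_e}$ in place of $A$ or $P$ on these edges.

By Lemma 3, the left side of (3) is at most $\sum_\Gamma D(\Gamma)$. The sum runs over skeletons with $L\le n$ steps, and
$$D(\Gamma)=\sum_{w:\ \sum_ew_e\le n}\big|\operatorname{val}(\Gamma,w)-\widetilde{\operatorname{val}}(\Gamma,w)\big|,$$
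where the tilde means that $\tilde P$ replaces $P$.

### Step 2. Counting corners

Fix a skeleton. Let $c\le s$ be the number of its components that have no single edge. In each of them, choose as *root* a vertex containing a marked corner.

Grow a forest outwards from the roots and the non-free vertices, so that each of the other $v-c$ vertices gets one parent edge. These edges meet free vertices, so none is single. Let $f$ of them be double.

There are $(L-a)/2-q=g+v-q$ non-single edges in all. The number of them outside the forest is therefore
$$g-q+c\ge0.\tag{6}$$

The definition of a skeleton and $(*)$ give three facts.

- A free vertex has at least two corners. Otherwise it would be a leaf.
- A free vertex with a double parent edge and no marked corner has at least three corners. Otherwise it would be removable.
- The $2a$ ends of single steps lie in corners of non-free vertices, and two of them share a corner only if it is marked. Otherwise that corner would be a removable vertex.

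There are $L$ corners, and at most $s-c$ marked corners lie outside the roots. Hence $L\ge2v+a$ and $L\ge2v+f+2a-(s-c)$. In other words,
$$g\ge0,\qquad a+f\le2g+s-c.\tag{7}$$

There are at most $q$ heavy edges, so $v\le c+f+q$. Combining this with (6) and (7),
$$L=2g+a+2v\le2g+2(a+f)+2c+2q\le8g+4s.\tag{8}$$

### Step 3. The contribution of one skeleton

Put $\nu=n/L$, so that $1\le\nu\le Nb$. We claim that, with $K_1=16(r+1)\exp(C+1)$,
$$D(\Gamma)\le\eta\,K_1^L\,(Nb)^s\,\omega\;\nu^{2g}\,b^{g-q}\rho^q.\tag{9}$$

Replace $P$ by $\tilde P$ one edge at a time. This writes $\operatorname{val}-\widetilde{\operatorname{val}}$ as a sum of at most $L$ terms, in each of which one edge carries a difference.

Take absolute values and insert the factor $\exp(L-\sum_ew_e/\nu)$, which is at least 1. Then sum each $w_e$ independently over $1,\dots,n$, using $\sum_{w\ge1}\exp(-w/\nu)\le\nu$. Apart from the overall factor $\exp(L)$, each edge now carries a nonnegative kernel.

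Say that a symmetric nonnegative kernel has *type* $\beta$ if its entries are at most $b$ and its row sums are at most $\beta$.

*Single edges.* Let $\Pi$ be the orthogonal projection onto the range of $A$, and put $\psi(x)=\Pi(x,x)^{1/2}$. Then $\psi\le1$ and $\sum_x\psi(x)^2\le r$. Since $A^w=\Pi A^w\Pi$, we have $|A^w(x,y)|\le\|A\|^w\psi(x)\psi(y)$. So the kernel is at most $\exp(C)\,\nu\,\psi(x)\psi(y)$.

*Double edges.* The kernel $\sum_{w\le n}\exp(-w/\nu)P^w$ has type $\nu$, and so does its analogue for $\tilde P$. The difference kernel has entries at most $\eta b$ and row sums at most $\eta n=\eta L\nu$. It is thus $\eta L$ times a kernel of type $\nu$.

*Heavy edges.* By (5), the kernel of an edge of size $2d$ is at most $16^d(2d)!\,\rho^{d-1}$ times $P$ or $\tilde P$, both of which have type 1. A difference again costs a factor $\eta L$. Indeed, the mean value theorem and $2d\le L$ give
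$$\theta^{d-1}\big|P(x,y)^d-\tilde P(x,y)^d\big|\le d\,\eta\rho^{d-1}\big(P(x,y)\vee\tilde P(x,y)\big)\le\eta L\,\rho^{d-1}\,\frac{P(x,y)+\tilde P(x,y)}2 .$$

Pull out these scalar factors, and sum over the labels in the following order.

1. Bound the kernel of each non-single edge outside the forest by $b$. By (6), this gives $b^{g-q+c}$.
2. Sum over the vertices that have a parent edge, children before parents. The row sums give $\nu^f$.
3. Sum over the roots. This gives $N^c$.
4. Sum over the non-free vertices. By $(*)$, each carries a positive even number of factors $\psi$. So there are at most $a$ such vertices, and each gives at most $r$.

Since $\prod_e16^{d_e}\le4^L$, we obtain
$$D(\Gamma)\le\eta L^2\exp(L)\,\big((r+1)\exp(C)\big)^a\,4^L\,\omega\,\rho^q\,b^{g-q}\,(Nb)^c\,\nu^{a+f}.$$
By (7), $\nu^{a+f}\le\nu^{2g}(Nb)^{s-c}$. Together with $L^2\le4^L$ and $a\le L$, this proves (9).

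### Step 4. Summation

Put $\lambda=n^2b\le C$ and $\mu=n^2\rho=\min(\lambda,\varepsilon)$. Then
$$\nu^{2g}b^{g-q}\rho^q=L^{-g-q}\,(\lambda/L)^{g-q}\mu^q\le L^{-g-q}\,L^s\exp(C/\varepsilon)\,\varepsilon^g.$$
To check the inequality, let $\ell=g-q$. Then $\ell\le L$, and $\ell\ge-s$ by (6).

- If $\ell\ge0$, then $(\lambda/L)^\ell\le C^\ell/\ell!\le\varepsilon^\ell\exp(C/\varepsilon)$, and $\mu^q\le\varepsilon^q$.
- If $\ell<0$, then $\lambda^\ell\le\mu^\ell$, so $(\lambda/L)^\ell\mu^q\le L^s\mu^g\le L^s\varepsilon^g$.

By (8), $\varepsilon^g\le\varepsilon^{L/8-s/2}$. There are at most $L^s$ tuples $\mathbf m$ with sum $L$. So (9) and Lemma 4 give
$$\sum_\Gamma D(\Gamma)\le\eta\,(Nb)^s\exp(C/\varepsilon)\,\varepsilon^{-s/2}\sum_{L\ge1}L^{3s}\big(81K_1\varepsilon^{1/8}\big)^L.$$
Choose $\varepsilon=(162K_1)^{-8}$. The series converges, and Theorem 2 follows. ∎

## 5. Proof of Theorem 1

If $W$ is Gaussian, take $C'=1$. Otherwise, use (a) to choose a constant $C'\ge1$ such that $\theta\|P\|_{\max}$ and $\theta\|\tilde P\|_{\max}$ are at most $C'b_n$. By (H1), (H2) and (a), both quantities are also $o(n^{-2})$.

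We apply Theorem 2 with $b=C'b_n$ and with $CC'$ in place of $C$. Since $\rho\ge\min(1,\varepsilon/C)\,b_n$, its hypotheses hold for large $N$ with some $\eta\to0$.

The product rule
$$u_lu_m=\sum_{j=0}^{\min(l,m)}u_{l+m-2j}$$
shows that $F_i$ is a sum of at most $n^{k_i-1}$ polynomials $u_m$, counted with repetition. For $m\ge1$ we have $u_m=t_m+t_{m-2}+\cdots$, ending at $t_1$ or $t_2$. Hence $F_i-\alpha_i$ is a combination of $t_1,\dots,t_{\deg F_i}$ with coefficients in $[0,n^{k_i-1}]$.

Since $\mathcal D$ is multilinear and $\sum_i\deg F_i=n$, Theorem 2 gives, for every nonempty $I\subset\{1,\dots,s\}$,
$$\mathcal D\big((F_i-\alpha_i)_{i\in I}\big)=o\Big(\prod_{i\in I}n^{k_i-1}Nb_n\Big).$$
Taking $I=\{1,\dots,s\}$ proves (2). Next, expanding $\operatorname{Tr}F_i=N\alpha_i+\operatorname{Tr}(F_i-\alpha_i)$ gives
$$\mathcal D(F_1,\dots,F_s)=\sum_{I\ne\emptyset}\mathcal D\big((F_i-\alpha_i)_{i\in I}\big)\prod_{i\notin I}N\alpha_i.$$
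Under (b), each term is $o((Nb_n)^k)$, because $n\le Nb_n$. This proves (1). ∎

**When (b) is automatic.** We have $\alpha_i=0$ if $k_i=1$, and also if $k_i=2$ and $n_{i1}\ne n_{i2}$. A product of three polynomials $u_m$ contains $u_0$ at most once, so $\alpha_i\le n^{k_i-3}$ for $k_i\ge3$. If $n^2b_n\asymp1$, this gives $N\alpha_i=O(n^{k_i-1}Nb_n)$, which is enough. At the edge scale, then, (b) can fail only when some $F_i$ is a square $u_m^2$.

## 6. The provisos cannot be dropped

Work in the real case with $A=0$ and $N$ even. Choose signs $\zeta_x=\pm1$ with sum zero, and for $0<\tau<1$ let
$$P(x,y)=\frac1N,\qquad\tilde P(x,y)=\frac{1+\tau\zeta_x\zeta_y}N.$$
Then $\tilde P^w(x,y)=(1+\tau^w\zeta_x\zeta_y)/N$. We may take $b_n=2n/N$, and
$$\mathcal E_n=N\Delta_n\le\frac{\tau}{1-\tau}.$$
For $n=4$ and $\tau=N^{-1/8}$, hypothesis (H1) holds, and (1) would say that $\mathcal D=o(1)$.

**Without (b).** Let $W$ be Gaussian, so that (H2) and (a) hold. Take $F_1=u_1^2$ and $F_2=u_2$. The variable $Z=\operatorname{Tr}X^2-N$ has mean $\operatorname{Tr}P$ and variance $O(1)$. Hence
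$$\mathbb E\big[\operatorname{Tr}F_1(X)\operatorname{Tr}F_2(X)\big]=\mathbb E[(N+Z)Z]=N\operatorname{Tr}P+O(1).$$
The same holds for $\tilde X$ with $\tilde P$. So $\mathcal D(F_1,F_2)=-N\tau+O(1)$, which is unbounded.

The failure persists at the edge scale. Take instead $F_1=u_m^2$ with $m=\lfloor N^{1/3}\rfloor$, and $\tau=1/2$. Then (H1) holds, and (2) gives $\mathcal D(F_1,F_2)=-N/2+o(N)$, whereas $(Nb_n)^3\asymp N$.

**Without (a).** Return to $n=4$ and $\tau=N^{-1/8}$. Take $s=1$, so that (b) holds, and $F_1=u_4=z^4-3z^2+1$.

Let $\theta=\sqrt N$. Let each off-diagonal entry of $W$ take the values $\pm\sqrt\theta$ with probability $1/(2\theta)$ each, and be 0 otherwise. Let the diagonal entries be $\pm\sqrt2$ with equal probability. The moment conditions and (H2) hold. Counting closed walks of lengths 2 and 4 gives
$$\mathbb E\operatorname{Tr}u_4(X)=\theta\sum_{x\ne y}P(x,y)^2+O(1),$$
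and likewise for $\tilde X$. So $\mathcal D(u_4)=-\theta\tau^2+O(1)=-N^{1/4}+O(1)$, which is again unbounded.
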